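\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\dB}{\dot B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}

\title[The Korteweg system with zero sound speed]{Sharp low-frequency conditions for global well-posedness of the compressible Navier--Stokes--Korteweg system with zero sound speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the compressible Navier--Stokes--Korteweg system in $\R^d$, $d\ge2$, near a constant density $\rho_*$ at which the sound speed vanishes. The theorem of Chikami and Kobayashi gives global solutions for $d\ge3$ if the low frequencies of the data are controlled two derivatives below the critical regularity. We determine how much control is needed. If $P-P(\rho_*)$ vanishes to order $k$ and $(d,k)\ne(2,2)$, then $2/(k-1)$ derivatives suffice for the density and the potential part of the momentum, and $1/(k-1)$ derivatives suffice for the solenoidal part. Unless $P$ increases through $\rho_*$, each of these three conditions is also necessary for Lyapunov stability. If $P$ increases through $\rho_*$, as at the van der Waals critical point, small energy can replace all three. For $d\ge3$ this yields a necessary and sufficient condition on $P$ for stability under small Sobolev perturbations.
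\end{abstract}
\maketitle

\section{Compressible Navier--Stokes--Korteweg system}

The subject of this paper is the system
\begin{equation}\label{NSK}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\dv\big(\mathbb S(u)+K(\rho)\big)
\end{aligned}\right.
\end{equation}
in $\R_+\times\R^d$, $d\ge2$, for a density $\rho>0$ and a velocity $u$. The pressure $P$ is smooth, and
\[
\mathbb S(u)=\mu(\nabla u+{}^t\nabla u)+\lambda\dv u\,\Id,\qquad
K(\rho)=\frac\kappa2(\Delta\rho^2-|\nabla\rho|^2)\Id-\kappa\nabla\rho\otimes\nabla\rho,
\]
with constants $\mu>0$, $\nu:=2\mu+\lambda>0$ and $\kappa>0$. The density tends to $\rho_*>0$ at infinity.

System \eqref{NSK} originates with van der Waals and Korteweg and owes its present form to Dunn and Serrin \cite{DS}. It models a fluid with a liquid and a vapor phase, so $P$ need not be monotone. We assume throughout that
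\[
P'(\rho_*)=0 .
\]
For the van der Waals law this happens at the ends of the spinodal interval, where $P''(\rho_*)\ne0$, and at the critical point, where $P''(\rho_*)=0<P'''(\rho_*)$.

When $P'(\rho_*)>0$, small global solutions were constructed by Hattori and Li \cite{HL} in Sobolev spaces, by Danchin and Desjardins \cite{DD} in critical Besov spaces, and by Charve, Danchin and Xu \cite{CDX} in the $L^p$ setting. For $P'(\rho_*)=0$, Chikami and Kobayashi \cite{CK} proved global well-posedness when $d\ge3$ and $(\nabla\rho_0,\rho_0u_0)$ is small in $\dB^{d/2-3}_{2,1}\cap\dB^{d/2-1}_{2,1}$. Kobayashi and Tsuda \cite{KT} and Kobayashi and Murata \cite{KM} obtained related results in Sobolev spaces and in the maximal regularity class, again for $d\ge3$ and under low-frequency assumptions. Song and Xu \cite{SX} and Kobayashi and Nakasato \cite{KN} extended \cite{CK} to $L^p$-based Besov and Fourier--Besov spaces. Their low-frequency spaces have the same homogeneity as $\dB^{d/2-3}_{2,1}$, and they also require $d\ge3$. For non-monotone pressures in bounded or periodic domains, see Giga, Kajiwara and Tsuda \cite{GKT}.

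Our question is which homogeneity is really needed. System \eqref{NSK} is invariant under $(\rho,u)\mapsto(\rho,\ell^{-1}u)(t/\ell^2,x/\ell)$ if $P$ is divided by $\ell^2$. This singles out the critical index $s_c$ below. If $P-P(\rho_*)$ vanishes to order $k$, a second scaling appears. At length $\ell$ the pressure competes with viscosity and capillarity once $\rho-\rho_*$ has size $\ell^{-2/(k-1)}$. A solenoidal flow reaches the density only through the quadratic stress $u\otimes u$, so it may be larger than a potential flow. This suggests the indices
\begin{equation}\label{indices}
s_c=\frac d2-1,\qquad s_k=s_c-\frac2{k-1},\qquad \sigma_k=s_c-\frac1{k-1}.
\end{equation}
We prove that $s_k$ and $\sigma_k$ are the exact thresholds unless $P$ increases through $\rho_*$. In that case the energy is coercive and gives more.

The existence proofs use the parabolic method of \cite{DD,CK}. The instability proof adapts the concavity method of Levine \cite{Le} and Knops, Levine and Payne \cite{KLP}, with a multiplier $\nabla\Delta^{-1}h(\rho)$ of the kind used for pressure estimates by Lions \cite{Li}. The solenoidal examples exploit a transfer from high to low frequencies, as in Bourgain and Pavlovi\'c \cite{BP}.

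\subsection{Notations and function spaces}
Let $(\dot\Delta_j)$ be a homogeneous Littlewood--Paley decomposition \cite{BCD}. We write $\dB^s$ for $\dB^s_{2,1}(\R^d)$ and, for $s\ge0$, $B^s$ for $B^s_{2,1}(\R^d)$. Their norms are
\[
\|f\|_{\dB^s}=\sum_{j\in\mathbb Z}2^{js}\|\dot\Delta_jf\|_{L^2},\qquad
\|f\|_{B^s}=\|f\|_{L^2}+\sum_{j\ge0}2^{js}\|\dot\Delta_jf\|_{L^2}.
\]
Thus $B^s=L^2\cap\dB^s$ for $s>0$. We use the spaces
\[
E^s_T=C([0,T];\dB^s)\cap L^1(0,T;\dB^{s+2}),\qquad
F_T=C([0,T];B^{s_c})\cap L^1(0,T;B^{s_c+2}).
\]
By interpolation,
\begin{equation}\label{interp}
\|f\|_{L^q(0,T;\dB^{s+2/q})}\le\|f\|_{E^s_T},\qquad 1\le q\le\infty .
\end{equation}
We denote by $\cP$ the projector onto divergence-free fields, and $\cQ=\Id-\cP$.

\subsection{Momentum formulation and main results}
Dividing $\rho$ by $\rho_*$, we may assume $\rho_*=1$. Put $a=\rho-1$, $m=\rho u$, $p(a)=P(1+a)-P(1)$ and $\cL=\mu\Delta+(\mu+\lambda)\nabla\dv$. Then \eqref{NSK} becomes
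\begin{equation}\label{CNSK}\tag{CNSK}
\left\{\begin{aligned}
&\partial_ta+\dv m=0,\\
&\partial_tm-\cL m-\kappa\nabla\Delta a+\nabla p(a)=\dv R,
\end{aligned}\right.
\qquad
R=-\frac{m\otimes m}{1+a}-\mathbb S\Big(\frac{am}{1+a}\Big)+K(a).
\end{equation}
We write
\[
U=(\nabla a,m),\qquad U^c=(\nabla a,\cQ m).
\]
The data always satisfy $a_0\in\dB^{d/2}$ and $m_0\in\dB^{s_c}$. A \emph{solution} on $[0,T]$ satisfies $a\in C([0,T];\dB^{d/2})$, $\inf\rho>0$ and $U\in E^{s_c}_T$.

We say that $P$ has \emph{order} $k$ if $p(z)=\beta z^k+O(z^{k+1})$ with $\beta\ne0$, and order $\infty$ if $p$ is flat at $0$. A pressure of finite order is of \emph{increasing type} if $k$ is odd and $\beta>0$, and of \emph{spinodal type} otherwise. The energy is
\[
\cE=\int\Big(\frac{|m|^2}{2\rho}+\frac\kappa2|\nabla a|^2+W(a)\Big)dx,\qquad
W(z)=(1+z)\int_0^z\frac{p(y)}{(1+y)^2}\,dy .
\]

\subsubsection{Global existence}

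\begin{thm}\label{t:global}
Let $d\ge2$ and let $k\ge2$ be an integer with $(d,k)\ne(2,2)$ and $p(z)=O(z^k)$. There are $\ep_0,C>0$ such that, if
\[
X_0:=\|U_0\|_{\dB^{s_c}}+\|(\nabla a_0,\cQ m_0)\|_{\dB^{s_k}}+\|\cP m_0\|_{\dB^{\sigma_k}}\le\ep_0,
\]
then \eqref{CNSK} has a unique global solution. For every $T$ it satisfies
\[
\|U\|_{E^{s_c}_T}\le C\|U_0\|_{\dB^{s_c}},\qquad
\|U\|_{E^{\sigma_k}_T}+\|U^c\|_{E^{s_k}_T}\le CX_0 ,
\]
and $\|U(t)\|_{\dB^{s_c}}=o(t^{-1/(2k-2)})$ as $t\to\infty$.
\end{thm}

\begin{rem}
The choice $k=2$ is allowed for every pressure when $d\ge3$. It improves the hypothesis of \cite{CK} by one derivative on $\cP m_0$, since $s_2=\frac d2-3$ and $\sigma_2=\frac d2-2$. If $P''(\rho_*)=0$, all the indices improve and $d=2$ is allowed. The theorem changes the homogeneity of the assumption and not its Lebesgue exponent, so it does not contain the $L^p$ results of \cite{SX,KN}.
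\end{rem}

When the energy is coercive, no negative regularity is needed.

\begin{thm}\label{t:energy}
Assume one of the following:
\begin{itemize}
\item[(H1)] $d\ge2$ and $W(z)>0$ for small $z\ne0$;
\item[(H2)] $d\ge3$ and $p(z)=O(|z|^{\frac{d+2}{d-2}})$.
\end{itemize}
For every $\delta>0$ there is $\ep_0>0$ such that, if
\[
\|U_0\|_{\dB^{s_c}}+\|U_0\|_{L^2}+\|W(a_0)\|_{L^1}\le\ep_0,
\]
then \eqref{CNSK} has a unique global solution, and
\begin{equation}\label{enbound}
\sup_{t\ge0}\big(\|a(t)\|_{L^\infty}+\|U(t)\|_{B^{s_c}}\big)\le\delta .
\end{equation}
\end{thm}

Every pressure of increasing type satisfies (H1). For $d=2$ we have $\dB^{s_c}\subset L^2$. The only assumption beyond the critical space is then that the potential energy is small, and this assumption is itself scale invariant.

\subsubsection{Optimality}
Let $X$ be a normed space of data. We call the constant state \emph{stable in $X$} if, for every $\delta>0$, all sufficiently small data in $X$ have a global solution with $\sup_t\|U(t)\|_{\dB^{s_c}}\le\delta$. We call it \emph{energy stable in $X$} if the same holds with the bound \eqref{enbound}. For $r=(r_1,r_2,r_3)$ with $r_i\le s_c$, let $X^r$ be the space with norm
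\[
\|U_0\|_{\dB^{s_c}}+\|\nabla a_0\|_{\dB^{r_1}}+\|\cQ m_0\|_{\dB^{r_2}}+\|\cP m_0\|_{\dB^{r_3}}.
\]

\begin{thm}\label{t:unstable}
Let $d\ge2$ and let $P$ be of spinodal type and order $k$. There are $\delta_0>0$ and three families of Schwartz data, indexed by large $\ell$, with the following properties as $\ell\to\infty$:
\begin{itemize}
\item[(a)] $m_0=0$, and $\|\nabla a_0\|_{\dB^s}\to0$ for every $s>s_k$;
\item[(b)] $a_0=0$, $\cP m_0=0$, and $\|m_0\|_{\dB^s}\to0$ for every $s>s_k$;
\item[(c)] $a_0=0$, $\cQ m_0=0$, and $\|m_0\|_{\dB^s}\to0$ for every $s>\sigma_k$.
\end{itemize}
For each of these data the solution satisfies $\|U(t)\|_{\dB^{s_c}}>\delta_0$ at some time.
\end{thm}

\begin{thm}\label{t:necessary}
Let $d\ge2$.
\begin{itemize}
\item[(a)] Let $P$ be of increasing type and order $k$. If $r_1>s_c-\frac2{k+1}$, the constant state is not stable in $X^r$. If $r_1>s_c-\frac d{k+1}$, it is not energy stable in $X^r$.
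\item[(b)] If $P$ is not constant near $\rho_*$ and $r_1=s_c$, the constant state is not stable in $X^r$.
\end{itemize}
\end{thm}

Together these theorems give the following classification.

\begin{cor}\label{c:class}
Let $d\ge2$ and let $P$ have order $k\in\{2,3,\dots,\infty\}$.
\begin{itemize}
\item[(i)] If $P$ is of spinodal type and $(d,k)\ne(2,2)$, the constant state is stable in $X^r$ if and only if $r_1\le s_k$, $r_2\le s_k$ and $r_3\le\sigma_k$.
\item[(ii)] If $P$ is of increasing type, it is energy stable in $X^r$ if and only if $r_1\le\min(0,s_c-\frac d{k+1})$, $r_2\le0$ and $r_3\le0$.
\item[(iii)] If $k=\infty$, it is stable in $X^r$ whenever $\max r_i<s_c$. For any $P$, it is stable in the critical space $X^{(s_c,s_c,s_c)}$ if and only if $P$ is constant near $\rho_*$.
\item[(iv)] If $d\ge3$ and $N>s_c$, it is stable in $H^{N+1}\times H^N$ if and only if $P$ is of increasing type or $k\ge\frac{d+2}{d-2}$.
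\end{itemize}
\end{cor}

In three dimensions, for instance, the van der Waals critical point is stable under small Sobolev perturbations, and the two spinodal points are not.

\begin{rem}
Three points are not settled here.
\begin{itemize}
\item For $(d,k)=(2,2)$, Theorem \ref{t:unstable} applies, but we do not treat the range $r_1,r_2\le-2$, $r_3\le-1$.
\item For increasing type the classification is in terms of energy stability. For $d\ge3$ this implies stability, but a gap remains for data of infinite energy. If $d=k=3$ and $r_2,r_3\le0$, stability holds for $r_1\le-\frac14$ and fails for $r_1>0$. For $d=2$, \eqref{enbound} controls the low frequencies in $L^2$ rather than in $\dB^0$.
\item Theorem \ref{t:unstable} shows that the solution leaves a fixed ball of the critical space. It does not assert blow-up, or growth of $\|a\|_{L^\infty}$ alone.
\end{itemize}
\end{rem}

Section 2 treats the linearized problem. Section 3 contains the proofs of Theorems \ref{t:global} and \ref{t:energy}. Section 4 contains those of Theorems \ref{t:unstable} and \ref{t:necessary} and of Corollary \ref{c:class}. Product and composition estimates are collected in the Appendix.

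\section{Linearized problem}
Consider
\begin{equation}\label{lin}
\partial_ta+\dv m=0,\qquad \partial_tm-\cL m-\kappa\nabla\Delta a=g .
\end{equation}
Put $\phi=-\Delta^{-1}\dv m$, so that $\cQ m=-\nabla\phi$. Then $(\partial_t-\mu\Delta)\cP m=\cP g$, and $V=(a,\phi)$ solves
\begin{equation}\label{linV}
\partial_tV=A\Delta V-(0,\Delta^{-1}\dv g),\qquad A=\begin{pmatrix}0&1\\-\kappa&\nu\end{pmatrix}.
\end{equation}
The eigenvalues of $A$ have positive real part, so $|e^{-t|\xi|^2A}|\le Ce^{-c_0t|\xi|^2}$ for some $c_0>0$. The semigroup $S(t)=e^{tA\Delta}$ is convolution with a dilate of a Schwartz kernel. Hence
\begin{equation}\label{semigroup}
\|S(t)f\|_{L^q}+\sqrt t\,\|\nabla S(t)f\|_{L^q}\le C\|f\|_{L^q},\qquad1\le q\le\infty .
\end{equation}
The homogeneous part of the next lemma is the case of zero sound speed in \cite[Lemma 2.2]{CK}.

\begin{lem}\label{l:lin}
For $s\in\R$ and $T>0$, the solution of \eqref{lin} satisfies
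\[
\|U\|_{E^s_T}\le C\big(\|U_0\|_{\dB^s}+\|g\|_{L^1(0,T;\dB^s)}\big),
\]
and the same holds with $U^c,U_0^c$ in place of $U,U_0$. For $T\le1$,
\[
\sup_{t\le T}\|a(t)-a_0\|_{L^2\cap L^\infty}+\|U\|_{F_T}\le C\big(\|U_0\|_{B^{s_c}}+\|g\|_{L^1(0,T;B^{s_c})}\big).
\]
\end{lem}

\begin{proof}
By \eqref{linV} and Plancherel's theorem,
\[
\|\dot\Delta_jU^c(t)\|_{L^2}\le Ce^{-c4^jt}\|\dot\Delta_jU^c_0\|_{L^2}+C\int_0^te^{-c4^j(t-t')}\|\dot\Delta_jg\|_{L^2}\,dt',
\]
and similarly for $\cP m$. Take the $L^\infty$ and $L^1$ norms in time and sum over $j$. For the last estimate, use also that the propagator is bounded on $L^2$, that $a(t)-a_0=-\int_0^t\dv m\,dt'$, and that $B^{s_c+1}\subset L^2\cap L^\infty$.
\end{proof}

\section{Nonlinear problem}

\subsection{Local solutions}
Since $K(a)=\kappa(a\Delta a+\frac12|\nabla a|^2)\Id-\kappa\nabla a\otimes\nabla a$, every entry of $R$ is a finite sum of terms
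\begin{equation}\label{form}
f(a)\,U_iU_j\qquad\text{and}\qquad f(a)\,a\,\partial_iU_j,
\end{equation}
with $f$ smooth near $0$.

\begin{lem}\label{l:nonlin}
Let $-1\le s\le s_c$ and $p(z)=O(z^k)$. Given $(a,m)$ and $(\bar a,\bar m)$, put $Z=U-\bar U$ and $M_j=\|U\|_{\dB^{s_c+j}}+\|\bar U\|_{\dB^{s_c+j}}$. If $M_0$ is small, then
\begin{align*}
\|R(U)-R(\bar U)\|_{\dB^{s+1}}&\le C\big(M_0\|Z\|_{\dB^{s+2}}+M_2\|Z\|_{\dB^s}\big),\\
\|p(a)-p(\bar a)\|_{\dB^{s+1}}&\le C\|(a,\bar a)\|_{\dB^{d/2}}^{k-1}\|Z\|_{\dB^s}.
\end{align*}
\end{lem}

\begin{proof}
By Lemma \ref{l:prod}, $\dB^{d/2}$ is an algebra and acts on $\dB^{s+1}$ by multiplication. Write $f(a)-f(\bar a)=(a-\bar a)\int_0^1f'(\bar a+\theta(a-\bar a))\,d\theta$. The differences of the two kinds of terms in \eqref{form} are then bounded respectively by
\[
C\big(M_1^2\|Z\|_{\dB^s}+M_1\|Z\|_{\dB^{s+1}}\big),\qquad C\big(M_2\|Z\|_{\dB^s}+M_0\|Z\|_{\dB^{s+2}}\big).
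\]
The first estimate follows from $M_1^2\le M_0M_2$ and $\|Z\|_{\dB^{s+1}}^2\le\|Z\|_{\dB^s}\|Z\|_{\dB^{s+2}}$. The second follows in the same way, since $p'(z)$ is $z^{k-1}$ times a smooth function.
\end{proof}

Part (i) of the next lemma is essentially in \cite{DD,CK}.

\begin{lem}\label{l:local}
There is $\delta_1>0$ with the following properties.
\begin{itemize}
\item[(i)] If $\|U_0\|_{\dB^{s_c}}\le\delta_1$, there is a unique solution on $[0,1]$, and $\|U\|_{E^{s_c}_1}\le C\|U_0\|_{\dB^{s_c}}$. If also $U_0\in\dB^s$ with $-1\le s\le s_c$, then $U\in E^s_1$.
\item[(ii)] Put $\mathcal N(t)=\|a(t)\|_{L^\infty}+\|U(t)\|_{B^{s_c}}$. If $\mathcal N(0)\le\delta_1$, then \eqref{CNSK} has a unique solution with $a\in C([0,1];L^\infty)$ and $U\in F_1$. It satisfies $\sup_{t\le1}\mathcal N(t)+\|U\|_{F_1}\le C\mathcal N(0)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Use Lemmas \ref{l:lin} and \ref{l:nonlin} with $k=2$. The Duhamel map preserves the ball of radius $C\|U_0\|_{\dB^{s_c}}$ in $E^{s_c}_1$, and on that ball it contracts the norms of $E^{s_c}_1$ and $E^s_1$. Any other solution remains small for a short time after it last agrees with this one. The same estimates and Gronwall's lemma then give uniqueness.

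(ii) Let $\cM$ be the algebra of Lemma \ref{l:M}. That lemma and \eqref{form} give
\[
\|R\|_{B^{d/2}}\le C\big(\|U\|_{B^{d/2}}^2+\|a\|_{\cM}\|\nabla U\|_{B^{d/2}}\big),\qquad
\|\nabla p(a)\|_{B^{s_c}}\le C\|a\|_{\cM}^2,
\]
together with the corresponding bounds for differences. We argue as in (i), with the norm $\sup_t\|a\|_{L^\infty}+\|U\|_{F_1}$ and the last estimate of Lemma \ref{l:lin}.
\end{proof}

In particular, a solution can be continued as long as $\|U(t)\|_{\dB^{s_c}}\le\delta_1$, and during that time it keeps any additional $\dB^s$ regularity with $-1\le s\le s_c$.

We also need the energy identity. Suppose that $U\in F_T$, that $\|a\|_{L^\infty}$ is small on $[0,T]$, and that $W(a_0)\in L^1$ and $W'(a_0)\in L^2$. Then $\partial_tU\in L^1(0,T;L^2)$. Also $a-a_0\in C([0,T];L^2)$, so $W(a)\in L^1$ and $W'(a)\in L^2$ at all times. We may therefore multiply the momentum equation by $u$. Since $p=\rho W'-W$, this gives
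\begin{equation}\label{energy}
\cE(t)+\int_0^t\big(\mu\|\nabla\cP u\|_{L^2}^2+\nu\|\dv u\|_{L^2}^2\big)dt'=\cE(0).
\end{equation}

\subsection{Global solutions under low-frequency conditions}

\begin{proof}[Proof of Theorem \ref{t:global}]
We have $-1\le\sigma_k<s_c$, and $\|U_0\|_{\dB^{\sigma_k}}\le CX_0$ by interpolation. So the local solution belongs to $E^{s_c}_t\cap E^{\sigma_k}_t$ while it is small. The assumption $(d,k)\ne(2,2)$ means that $\sigma_k+1>0$, or equivalently $s_k+1>-d/2$. Since $2(\sigma_k+1)-\frac d2=s_k+1$, Lemma \ref{l:prod} and \eqref{form} give
\begin{equation}\label{Rlow}
\int_0^t\|R\|_{\dB^{s_k+1}}\,dt'\le C\int_0^t\big(\|U\|_{\dB^{\sigma_k+1}}^2+\|a\|_{\dB^{\sigma_k+1}}\|\nabla U\|_{\dB^{\sigma_k+1}}\big)dt'\le C\|U\|_{E^{\sigma_k}_t}^2 .
\end{equation}
Likewise $\|p(a)\|_{\dB^{s_k+1}}\le C\|a\|_{\dB^{\sigma_k+1}}^2$. Hence $U^c\in E^{s_k}_t$ by Lemma \ref{l:lin}, and
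\[
X(t)=\|U\|_{E^{s_c}_t}+\|U\|_{E^{\sigma_k}_t}+\|U^c\|_{E^{s_k}_t}
\]
is finite and continuous. By \eqref{interp} with $q=k-1$,
\begin{equation}\label{aint}
\int_0^t\|a\|_{\dB^{d/2}}^{k-1}\,dt'\le CX(t)^{k-1}.
\end{equation}
Lemmas \ref{l:lin} and \ref{l:nonlin}, with $\bar U=0$, now give
\begin{equation}\label{Es}
\|U\|_{E^s_t}\le C\|U_0\|_{\dB^s}+C\big(X(t)+X(t)^{k-1}\big)\|U\|_{E^s_t},\qquad s\in\{s_c,\sigma_k\}.
\end{equation}
Next, $\|p(a)\|_{\dB^{s_k+1}}\le C\|a\|_{\dB^{d/2}}^{k-1}\|a\|_{\dB^{s_k+1}}$. With \eqref{Rlow} and \eqref{aint} this yields
\[
\|U^c\|_{E^{s_k}_t}\le C\big(\|U_0^c\|_{\dB^{s_k}}+X(t)^2+X(t)^k\big).
\]
Thus $X\le C(X_0+X^2+X^k)$. If $X_0$ is small, a continuity argument gives $X\le CX_0$ and the solution is global. The critical estimate follows from \eqref{Es}.

Starting \eqref{Es} at time $t'$ shows that $\|U(t)\|_{\dB^{s_c}}\le C\|U(t')\|_{\dB^{s_c}}$ for $t'\le t$. By \eqref{interp}, $\|U\|_{\dB^{s_c}}\in L^{2k-2}(\R_+)$. Therefore
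\[
t\|U(t)\|_{\dB^{s_c}}^{2k-2}\le C\int_{t/2}^t\|U\|_{\dB^{s_c}}^{2k-2}\,dt'\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Global solutions of small energy}

\begin{proof}[Proof of Theorem \ref{t:energy}]
Under (H1) we have $|W'|^2\le CW$ near $0$, because $W$ is smooth and nonnegative. Under (H2), Sobolev's inequality gives $\|W(a)\|_{L^1}\le C\|\nabla a\|_{L^2}^{2d/(d-2)}$ and $W'(a_0)\in L^2$. In both cases \eqref{energy} applies. As long as $\mathcal N(t)$ is small, it gives
\begin{equation}\label{coercive}
\|U(t)\|_{L^2}^2+\|W(a(t))\|_{L^1}\le C\cE(t)\le C\ep_0 .
\end{equation}

Fix a small $\delta'\le\delta_1$. We construct times $t_j$, with $t_0=0$ and $\frac12\le t_{j+1}-t_j\le1$, at which $\mathcal N(t_j)\le\delta'$. Given $t_j$, Lemma \ref{l:local}(ii) extends the solution to $[t_j,t_j+1]$ with $\mathcal N\le C\delta'$. It also provides $t_{j+1}\in[t_j+\frac12,t_j+1]$ with $\|U(t_{j+1})\|_{B^{s_c+2}}\le1$. Interpolating with \eqref{coercive}, we get
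\[
\|U(t_{j+1})\|_{B^{s_c}}\le C\ep_0^\theta\qquad\text{for some }\theta=\theta(d)>0.
\]
If $d\ge3$, this bounds $\|a(t_{j+1})\|_{L^\infty}$ as well. If $d=2$, then (H1) holds and $\|\nabla a(t_{j+1})\|_{L^\infty}\le C$. If $|a(t_{j+1})|$ exceeded $\delta'/2$ somewhere, it would exceed $\delta'/4$ on a disc of radius $c\delta'$. Then $\|W(a(t_{j+1}))\|_{L^1}\ge c(\delta')>0$, which contradicts \eqref{coercive} for small $\ep_0$. So $\mathcal N(t_{j+1})\le\delta'$ if $\ep_0$ is small, independently of $j$. The solution is therefore global, and \eqref{enbound} holds once $C\delta'\le\delta$.

It remains to check that $U\in E^{s_c}_T$ and that it is unique in this class. For $d\ge3$ we have $F_T\subset E^{s_c}_T$, and Lemma \ref{l:local}(i) applies. For $d=2$, $p(a)=\rho W'(a)-W(a)$ is bounded in $L^2$ on $[0,T]$. So $R-p(a)\Id\in L^1(0,T;B^1)$, and Lemma \ref{l:lin} gives $U\in E^0_T$. Uniqueness follows from Lemma \ref{l:local}(ii), since $E^0_T\subset F_T$.
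\end{proof}

\section{Proof of instability}
In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and the inner product of $L^2$. By \eqref{linV}, a solution of \eqref{CNSK} satisfies
\begin{equation}\label{phi}
\partial_ta=\Delta\phi,\qquad\partial_t\phi=\nu\Delta\phi-\kappa\Delta a+p(a)-\Delta^{-1}\dv\dv R .
\end{equation}
We put $b=\nabla\Delta^{-1}a$, so that $\partial_tb=\nabla\phi$.

\subsection{A concavity criterion}

\begin{lem}\label{l:crit}
Let $P$ have finite order $k$ and let $\eta>0$. There is $\delta\in(0,\delta_1]$ with the following property. Suppose that $U_0\in\dB^{-1}$ and $b(0)\in L^2$, and that at some time $t_0$ either $\cE<0$, or $\cE\ge0$ and
\begin{equation}\label{crit}
\langle b,\nabla\phi\rangle-6\nu\|a\|^2>(1+\eta)\|b\|\sqrt{2\cE}.
\end{equation}
Then $\|U(t)\|_{\dB^{s_c}}>\delta$ at some time.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{l:local}(i) the solution is global and lies in $E^{-1}_T\cap E^{s_c}_T$ for all $T$. Hence $a,\phi,b\in C(\R_+;L^2)$, their time derivatives are in $L^1_{loc}(\R_+;L^2)$, and \eqref{energy} holds. Moreover $\|(a,\phi)\|_{L^\infty}\le C\delta$. We shift time so that $t_0=0$.

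\smallskip
\noindent\emph{Step 1: a virial identity.}
The function $h=(k+1)W/p$ is smooth near $0$, and $h(z)=z+O(z^2)$. Let $H(z)=\int_0^zh$ and
\begin{equation}\label{G}
G=\nu\int H(a)\,dx-\int\phi\,h(a)\,dx=\langle b,\nabla\phi\rangle+\Big(\frac\nu2+O(\delta)\Big)\|a\|^2 .
\end{equation}
By \eqref{phi} and integration by parts,
\[
G'=\int h'(a)\big(|\nabla\phi|^2-\kappa|\nabla a|^2\big)-(k+1)\int W(a)+\int\phi\,h''(a)\nabla a\cdot\nabla\phi+\int R:\nabla^2\Delta^{-1}h(a).
\]
The third integral is $O(\delta\|U\|^2)$. So is the fourth. To see this, use \eqref{form}, integrate by parts in the terms $f(a)a\,\partial_iU_j$, and note that
\[
\|\nabla^2\Delta^{-1}h(a)\|_{L^\infty}\le C\|h(a)\|_{\dB^{d/2}}\le C\delta,\qquad\|\nabla^3\Delta^{-1}h(a)\|\le C\|\nabla a\|.
\]
Expressing $\int W(a)$ through $\cE$ and using $\|m\|\ge\|\nabla\phi\|$, we obtain, for small $\delta$,
\begin{equation}\label{Gprime}
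G'\ge q\|\nabla\phi\|^2-(k+1)\cE(t),\qquad q=\frac{k+3}2-C\delta>2 .
\end{equation}

\smallskip
\noindent\emph{Step 2: differential inequalities.}
Let $\zeta(t)=\int_0^t\|\dv u\|\,dt'$. The continuity equation gives $\frac d{dt}\|a\|^2=-\int(2a+a^2)\dv u$. Hence $\|a(t)\|\le\|a(0)\|+(1+C\delta)\zeta(t)$. Set
\[
I=\frac12\|b\|^2+\frac{3\nu}5\int_0^t\zeta^2\,dt',\qquad
J=\|\nabla\phi\|^2+\frac{6\nu}5\int_0^t(\zeta')^2\,dt',\qquad
\Gamma=G-6\nu\|a(0)\|^2 .
\]
Then $I'=\langle b,\nabla\phi\rangle+\frac{6\nu}5\int_0^t\zeta\zeta'\,dt'$, so $(I')^2\le2IJ$ by the Cauchy--Schwarz inequality. From \eqref{G} and $(x+y)^2\le11x^2+\frac{11}{10}y^2$ we get $\Gamma\le I'$ for small $\delta$. Since $k\ge2$, we have $\frac65q\le k+1$. So \eqref{Gprime} and \eqref{energy} give
\begin{equation}\label{ode}
\Gamma'\ge qJ-(k+1)\cE(0).
\end{equation}
Put
\[
Y=\frac{\Gamma^2}{2I},\qquad Y_*=\frac{k+1}{q-1}\max(\cE(0),0)\le2(1+C\delta)\max(\cE(0),0).
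\]
There is a time $t_1$ at which $\Gamma>0$ and $Y>Y_*$. If $\cE(0)<0$, this follows from \eqref{ode}. Otherwise we take $t_1=0$, and it follows from \eqref{G} and \eqref{crit} once $\delta$ is small in terms of $\eta$.

\smallskip
\noindent\emph{Step 3: contradiction.}
As long as $\Gamma>0$ we have $J\ge\Gamma I'/(2I)$ and $\Gamma\le I'$. Hence, by \eqref{ode},
\[
Y'=\frac\Gamma I\Big(\Gamma'-\frac{\Gamma I'}{2I}\Big)\ge(q-1)\frac\Gamma I\Big(\frac{\Gamma I'}{2I}-Y_*\Big)\ge(q-1)\frac{I'}I\,(Y-Y_*).
\]
Thus $Y-Y_*\ge cI^{q-1}$ after $t_1$, with $c>0$. It follows that $\Gamma$ stays positive and that $I'\ge\Gamma=\sqrt{2IY}\ge c'I^{q/2}$. As $q>2$, $I$ becomes infinite in finite time. This is impossible for a global solution.
\end{proof}

\subsection{The limit system}
At large scales \eqref{phi} reduces to
\begin{equation}\label{limit}
\partial_ta=\Delta\phi,\qquad\partial_t\phi=\nu\Delta\phi-\kappa\Delta a+\beta a^k .
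\end{equation}
We construct a solution that starts from $a=0$ and reaches \eqref{crit}.

Let $P$ be of spinodal type. There is a smooth periodic function $g$ on $\R$ with mean zero and $\beta\int g^{k+1}<0$ over a period. If $k$ is odd, any $g\ne0$ will do. If $k$ is even, take $g$ with one tall narrow peak of the appropriate sign. Let $g_1>0$ be periodic with $(g_1^2)''=g$, and put $\chi_0=e^{-|x|^2}g_1(Mx_1)$. For large $M$, averaging shows that $\beta\int(\Delta\chi_0^2)^{k+1}<0$. Approximate $\chi_0$ in the Schwartz class and multiply it by a large constant. This gives a real function $\chi_0$ with $\widehat{\chi_0}\in C_c^\infty$ such that $\Psi_0=\chi_0^2$ satisfies
\begin{equation}\label{Psi0}
\frac\beta{k+1}\int(\Delta\Psi_0)^{k+1}\,dx+6\nu\|\Delta\Psi_0\|^2<0 .
\end{equation}

\begin{lem}\label{l:limit}
For small $\tau\in(0,1]$, put $\Lambda=\tau^{-k/(k-1)}$ and $\Psi=\Lambda\Psi_0$. The solution $\bar V=(\bar a,\bar\phi)$ of \eqref{limit} with data $(0,\Psi)$ exists in $C([0,\tau];H^N)$ for every $N$. At time $\tau$ it satisfies $\bar\cE>0$ and
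\begin{equation}\label{critbar}
\langle\bar b,\nabla\bar\phi\rangle-6\nu\|\bar a\|^2>\|\bar b\|\sqrt{2\bar\cE},
\end{equation}
where $\bar b=\int_0^\tau\nabla\bar\phi\,dt$ and $\bar\cE=\frac12\|\nabla\bar\phi\|^2+\frac\kappa2\|\nabla\bar a\|^2+\frac\beta{k+1}\int\bar a^{k+1}$.
\end{lem}

\begin{proof}
Fix $N>\frac d2+1$. By \eqref{semigroup} and the tame product estimate, the solution exists and remains in every $H^N$ as long as $\bar a$ is bounded. Note that $(\tau\Lambda)^{k-1}=\tau^{-1}$. The function $V_1=(\bar a,\bar\phi-\Psi)$ vanishes at $t=0$ and solves
\[
\partial_tV_1=A\Delta V_1+A(0,\Delta\Psi)+(0,\beta\bar a^k).
\]
As long as $\|\bar a\|_{L^\infty}\le(\|\Delta\Psi_0\|_{L^\infty}+1)\tau\Lambda$, we have $\|\bar a^k\|_{H^{N+2}}\le C\tau^{-1}\|V_1\|_{H^{N+2}}$. Gronwall's lemma and the first equation of \eqref{limit} then give
\[
\|V_1\|_{H^{N+2}}\le C\tau\Lambda,\qquad\|\bar a-t\Delta\Psi\|_{H^N}\le C\tau^2\Lambda .
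\]
For small $\tau$ this improves the assumed bound on $\bar a$, so both estimates hold on $[0,\tau]$.

At time $\tau$ they give $\bar\cE=\frac12\Lambda^2(\|\nabla\Psi_0\|^2+O(\tau))>0$ and $\|\nabla\bar\phi-\bar b/\tau\|=O(\tau\Lambda)$. They also give
\begin{multline*}
\frac12\Big\|\nabla\bar\phi-\frac{\bar b}\tau\Big\|^2+\frac\kappa2\|\nabla\bar a\|^2+\frac\beta{k+1}\int\bar a^{k+1}+\frac{6\nu}\tau\|\bar a\|^2\\
=\tau\Lambda^2\Big(\frac\beta{k+1}\int(\Delta\Psi_0)^{k+1}+6\nu\|\Delta\Psi_0\|^2+O(\tau)\Big),
\end{multline*}
which is negative by \eqref{Psi0}. Expanding the square, we find
\[
\langle\bar b,\nabla\bar\phi\rangle-6\nu\|\bar a\|^2>\tau\bar\cE+\frac{\|\bar b\|^2}{2\tau}\ge\|\bar b\|\sqrt{2\bar\cE}.\qedhere
\]
\end{proof}

\subsection{Pressures of spinodal type}

\begin{proof}[Proof of Theorem \ref{t:unstable}]
Fix $\tau$, $\Psi$ and $\bar V$ as in Lemma \ref{l:limit}. Write $\Psi=\chi^2$ with $\chi=\sqrt\Lambda\,\chi_0$. Choose $\eta>0$ so that \eqref{critbar} still holds with its right side multiplied by $1+2\eta$. Let $\delta_0$ be the constant given by Lemma \ref{l:crit} for this $\eta$. Put
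\[
\ep=\ell^{-2/(k-1)},\qquad n=\log\ell .
\]

\smallskip
\noindent\emph{Step 1: the data.}
For (a), take $a_0=\ep M(\Delta\Psi_0)(x/\ell)$ and $m_0=0$. Then $\|\nabla a_0\|_{\dB^s}\le C\ell^{s_k-s}$ for $s>s_k$, and
\[
\cE(0)=\ep^2\ell^{d-2}\Big(\frac{\kappa M^2}2\|\nabla\Delta\Psi_0\|^2+\frac{\beta M^{k+1}}{k+1}\int(\Delta\Psi_0)^{k+1}+O(\ep)\Big).
\]
This is negative if $M$ is a large constant and $\ell$ is large. Lemma \ref{l:crit} settles this case.

For (b), take $a_0=0$ and $m_0=-\ep\ell^{-1}(\nabla\Psi)(x/\ell)$, so that $\|m_0\|_{\dB^s}\le C\ell^{s_k-s}$ for $s>s_k$. In this case we set $w_0=0$.

For (c), take $a_0=0$ and $m_0=\ep^{1/2}\ell^{-1}w_0(x/\ell)$, where
\[
w_0=2\sqrt\mu\sum_{j=1}^d(e_{j+1}\partial_j-e_j\partial_{j+1})\big(\chi(x)\sin nx_j\big)
\]
and the indices are taken modulo $d$. The field $w_0$ is divergence free, its spectrum lies in $|\xi|\sim n$, and $\|w_0\|\le Cn$. Hence $\|m_0\|_{\dB^s}\le C\ell^{\sigma_k-s}n^{1+s}$, which tends to $0$ for $s>\sigma_k$.

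We treat (b) and (c) together. Suppose that $\|U\|_{\dB^{s_c}}$ never exceeds $\delta_0$, for some large $\ell$. Then the solution is global and belongs to $E^{-1}_T\cap E^{s_c}_T\subset F_T$ for all $T$. We show that it satisfies \eqref{crit} at time $\tau\ell^2$, which contradicts Lemma \ref{l:crit}.

\smallskip
\noindent\emph{Step 2: rescaling.}
Write the solution as $(\ep a,\ep\ell^{-1}m)(t/\ell^2,x/\ell)$. From now on $a$ and $m$ denote the rescaled functions. Decompose
\[
m=v+\ep^{-1/2}w,\qquad w=e^{\mu t\Delta}w_0 .
\]
Since $\ep^{k-1}\ell^2=1$, the pair $(a,v)$ solves \eqref{lin} with
\begin{equation}\label{source}
g=-\beta\nabla a^k-\dv(w\otimes w)+\dv\Sigma,
\end{equation}
where
\[
\Sigma=w\otimes w-\frac{\ep\,m\otimes m}{1+\ep a}-\ep\,\mathbb S\Big(\frac{am}{1+\ep a}\Big)+\ep K(a)-\big(\ep^{-k}p(\ep a)-\beta a^k\big)\Id .
\]
Put $Z=(\nabla a,v)$ and $Y(t)=1+\|Z\|_{F_t}+\|w\|_{F_\tau}$. We have $\|w\|_{F_\tau}\le Cn^{d/2}$ and, since $a(0)=0$, $\|a(t)\|_{B^{d/2}}\le C\|Z\|_{F_t}$. Insert $m=v+\ep^{-1/2}w$ in $\Sigma$. The leading term $w\otimes w$ cancels. Every remaining term carries a factor $\ep^{1/2}$ or $\ep$ and has one of the forms
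\[
\xi_1\xi_2,\qquad a\,\xi_1\xi_2,\qquad a\,\partial_i\xi_1,\qquad a^{k+1},
\]
multiplied by a smooth function of $\ep a$. Here $\xi_1,\xi_2$ are components of $Z$ or $w$. As $B^{d/2}$ is an algebra,
\begin{equation}\label{Sigma}
\int_0^t\|\Sigma\|_{B^{d/2}}\,dt'\le C\ep^{1/2}Y(t)^{k+1}\qquad\text{while $\ep Y(t)$ is small.}
\end{equation}

\smallskip
\noindent\emph{Step 3: the linear response.}
Consider the solution of \eqref{lin} with the data of $(a,v)$ and with $g=-\dv(w\otimes w)$. Let $V_\ell$ be its part $(a,\phi)$, and let $z_\ell$ be the solenoidal part of its momentum. We claim that $V_\ell$ is bounded in $L^\infty(0,\tau;L^2\cap L^\infty)$ uniformly in $\ell$. We also claim that, for each $t\in(0,\tau]$,
\begin{equation}\label{response}
V_\ell(t)\to S(t)(0,\Psi)\ \text{ in }H^1\cap L^\infty,\qquad\|z_\ell(t)\|+\ep^{-1/2}\|w(t)\|\to0 .
\end{equation}
In case (b) there is nothing to prove.

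In case (c), $\widehat w$ is supported in balls of fixed radius centered at $\pm ne_j$, on which $||\xi|^2-n^2|\le Cn$. Hence
\[
w=2\sqrt\mu\,ne^{-\mu n^2t}\chi(x)\sum_je_{j+1}\cos nx_j+w_1,\qquad|\widehat{w_1}|\le Ce^{-\mu n^2t/2}.
\]
In particular $\ep^{-1/2}\|w(t)\|\to0$ for $t>0$, because $n=\log\ell$. The Fourier transform of $w\otimes w$ is bounded by $Cn^2e^{-\mu n^2t}$. It is supported in a bounded number of balls of fixed radius. One of them is centered at the origin, and the others lie in $|\xi|\ge n$. On the central ball it equals
\[
2\mu n^2e^{-2\mu n^2t}\,\widehat\Psi\,\Id+O(ne^{-\mu n^2t}).
\]
Now $V_\ell(t)=\int_0^tS(t-t')\big(0,\Delta^{-1}\dv\dv(w\otimes w)\big)dt'$. So $\widehat{V_\ell}$ is uniformly bounded and has support of bounded measure, which gives the first claim. For fixed $t>0$, the outer balls contribute $O(n^Ce^{-cn^2t})$ to $V_\ell$ and $z_\ell$. On the central ball, $2\mu n^2e^{-2\mu n^2t'}dt'$ tends to the Dirac mass at $t'=0$, and the error term has time integral $O(1/n)$. Since $\Delta^{-1}\dv\dv(\Psi\Id)=\Psi$ and $\cP\dv(\Psi\Id)=0$, \eqref{response} follows.

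\smallskip
\noindent\emph{Step 4: convergence.}
Let $V=(a,-\Delta^{-1}\dv v)=(a,\phi)$. By \eqref{source},
\[
V=V_\ell+N_\ell+O_\ell,\qquad N_\ell(t)=\int_0^tS(t-t')(0,\beta a^k)\,dt',
\]
where $O_\ell$ is the contribution of $\Sigma$. Likewise $\bar V=S(t)(0,\Psi)+\bar N$. Set
\[
M=1+\sup_{\ell,t}\|V_\ell(t)\|_{L^\infty}+\sup_t\|\bar N(t)\|_{L^\infty}.
\]
Let $[0,T_\ell]\subset[0,\tau]$ be the largest interval on which
\begin{equation}\label{boot}
\|a\|_{L^\infty}\le M,\qquad Y\le\ep^{-1/(4k+4)}.
\end{equation}
On this interval the left side of \eqref{Sigma} is $O(\ep^{1/4})$, and so is $\|O_\ell\|_{B^{d/2}}$. Also $\|a^k\|_{B^{d/2}}\le CM^{k-1}\|a\|_{B^{d/2}}$ by Lemma \ref{l:prod}(iii). Lemma \ref{l:lin} therefore gives
\[
\|Z\|_{F_t}\le Cn^d+C\int_0^t\|Z\|_{F_{t'}}\,dt',
\]
and hence $Y\le Cn^d$. With $\|\cdot\|_*$ the norm of $L^2\cap L^\infty$, \eqref{semigroup} gives
\[
\|(N_\ell-\bar N)(t)\|_*\le C\int_0^t\big(\|V_\ell-S(t')(0,\Psi)\|_*+\|N_\ell-\bar N\|_*+\ep^{1/4}\big)dt' .
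\]
By Step 3, dominated convergence and Gronwall's lemma, $\|N_\ell-\bar N\|_*\to0$ uniformly on $[0,T_\ell]$. For large $\ell$ both inequalities in \eqref{boot} are thus strict, and $T_\ell=\tau$.

It follows that $V(t)\to\bar V(t)$ in $L^2\cap L^\infty$ for each $t\in(0,\tau]$, with a uniform bound. By \eqref{semigroup},
\[
\|\nabla(N_\ell-\bar N)(\tau)\|\le C\int_0^\tau(\tau-t)^{-1/2}\|a-\bar a\|\,dt\to0 .
\]
Since $B^{d/2}\subset H^1$, we conclude that $V(\tau)\to\bar V(\tau)$ in $H^1\cap L^\infty$. Next, $\|\cP v-z_\ell\|\le C\int_0^\tau\|\dv\Sigma\|\,dt\to0$. With \eqref{response} this gives $m(\tau)\to-\nabla\bar\phi(\tau)$ in $L^2$. Finally, $\int_0^\tau\phi\,dt$ converges in $L^2$, and so does its Laplacian $a(\tau)$. Hence its gradient $b(\tau)$ converges to $\bar b$ in $L^2$.

\smallskip
\noindent\emph{Step 5: conclusion.}
Return to the original variables, at time $\tau\ell^2$. By Step 4,
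\[
\cE=\ep^2\ell^{d-2}(\bar\cE+o(1)),\qquad\|b\|^2=\ep^2\ell^{d+2}(\|\bar b\|^2+o(1)).
\]
The left side of \eqref{crit}, divided by $\ep^2\ell^d$, tends to the left side of \eqref{critbar}. By the choice of $\eta$, \eqref{crit} holds for large $\ell$. This is the required contradiction.
\end{proof}

\subsection{Other pressures}

\begin{proof}[Proof of Theorem \ref{t:necessary}]
(a) Take $q=d$ for the first assertion and $q=2$ for the second. In both cases the hypothesis reads $r_1>s_c-\frac{2d}{q(k+1)}$. If $q=2$ and $(d-2)k>d+2$, then $r_1>0$. The norm of $X^r$ then does not control $\|\nabla a_0\|$, and energy stability fails at $t=0$. So we may assume $(d-2)k\le d+2$ when $q=2$.

Fix $0\ne\chi\in C_c^\infty$ and let $\ep\to0$. Define $L$, $T$ and $\eta$ by
\[
L^{d/q}=\ep^{-\frac{k+1}2}|\log\ep|,\qquad T=L\ep^{-\frac{k-1}2},\qquad\eta=T/L^2 .
\]
Then $\eta\to0$. The data $(\ep\chi(x/L),0)$ tend to zero in $X^r$, since their norm is $O(\ep+\ep L^{s_c-r_1})$. If the asserted stability held, the solutions would be global, would satisfy \eqref{energy}, and would have $\|a\|_{L^\infty}+\|m\|_{L^q}$ uniformly small.

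Write them as $(\ep a,\ep^{(k+1)/2}m)(t/T,x/L)$, and put $p_\ep(z)=\ep^{-k}p(\ep z)$ and $W_\ep(z)=\ep^{-k-1}W(\ep z)$. The rescaled functions satisfy $\sup_t\|m\|_{L^q}\to0$, $\partial_ta+\dv m=0$, and, with $\rho=1+\ep a$,
\begin{gather}
\partial_tm+\nabla p_\ep(a)=\eta\cL\frac m\rho-\ep\dv\frac{m\otimes m}\rho+\kappa\eta^2\nabla\Delta a+\ep\eta^2\dv K(a),\label{hyp}\\
\int\Big(\frac{|m|^2}{2\rho}+\frac\kappa2\eta^2|\nabla a|^2+W_\ep(a)\Big)dx\le\int W_\ep(\chi)\,dx+C\eta^2.\label{hypen}
\end{gather}
Since $W''=p'/\rho\ge cz^{k-1}$ near $0$, we have
\[
W_\ep(a)-W_\ep(\chi)-W_\ep'(\chi)(a-\chi)\ge c|a-\chi|^{k+1}.
\]
Together with \eqref{hypen} and the continuity equation, this gives
\[
c\|a(t)-\chi\|_{L^{k+1}}^{k+1}\le C\eta^2+\Big|\int_0^t\!\!\int\nabla W_\ep'(\chi)\cdot m\,dx\,dt'\Big|\longrightarrow0
\]
uniformly for $t\le1$. Hence $p_\ep(a)\to\beta\chi^k$ in $L^1_{loc}$. All other terms of \eqref{hyp} tend to zero in the sense of distributions, by \eqref{hypen} and because $m\to0$. So $\nabla\chi^k=0$, a contradiction.

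(b) Suppose that the constant state is stable. Since $p$ does not vanish identically near $0$, there is an arbitrarily small $\chi\in C_c^\infty$ with $p(\chi)\not\equiv0$. The data $(\chi(x/L),0)$ are small in $X^r$ uniformly in $L$. Let $(a,m)$ be their solutions, and put $(a^L,m^L)=(a,Lm)(L^2t,Lx)$. This pair solves \eqref{CNSK} with pressure $L^2p$ and data $(\chi,0)$. Moreover $a^L$ is small in $L^\infty$, and $(\nabla a^L,m^L)$ is bounded in $L^\infty(\R_+;L^d)$.

By the continuity equation and the Arzel\`a--Ascoli theorem, a subsequence of $a^L$ converges in $C([0,1];L^2_{loc})$ as $L\to\infty$, to some $a^\infty$. Every term of the momentum equation other than the pressure is bounded in the sense of distributions. Dividing by $L^2$, we get $\nabla p(a^\infty)=0$. By continuity in time, $\nabla p(\chi)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:class}]
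(i) This follows from Theorems \ref{t:global} and \ref{t:unstable}, since $\dB^r\cap\dB^{s_c}\subset\dB^s$ for $r\le s\le s_c$.

(ii) Sufficiency follows from Theorem \ref{t:energy} and the embeddings $\dB^0\subset L^2$ and $\dB^{d/2-d/(k+1)}\subset L^{k+1}$. If some $r_i$ is positive, \eqref{enbound} fails at $t=0$ for arbitrarily small data. The remaining case is Theorem \ref{t:necessary}(a).

(iii) For the first statement, apply Theorem \ref{t:global} with $k$ large. If $p$ vanishes near $0$, Lemmas \ref{l:lin} and \ref{l:nonlin} give $\|U\|_{E^{s_c}_T}\le C\|U_0\|_{\dB^{s_c}}+C\|U\|_{E^{s_c}_T}^2$ for all $T$, and stability follows. The converse is Theorem \ref{t:necessary}(b).

(iv) Sufficiency follows from Theorem \ref{t:energy}. If $P$ is of spinodal type and $k<\frac{d+2}{d-2}$, then $s_k<0$. The family (b) of Theorem \ref{t:unstable} then tends to zero in $H^{N+1}\times H^N$.
\end{proof}

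\section{Appendix}
The following estimates are standard; see \cite[Chapter 2]{BCD}.

\begin{lem}\label{l:prod}
\begin{itemize}
\item[(i)] If $\alpha_1,\alpha_2\le\frac d2$ and $\alpha_1+\alpha_2>0$, then $\|fg\|_{\dB^{\alpha_1+\alpha_2-d/2}}\le C\|f\|_{\dB^{\alpha_1}}\|g\|_{\dB^{\alpha_2}}$.
\item[(ii)] If $F$ is smooth near $0$, $F(0)=0$ and $\|a\|_{L^\infty}$ is small, then $\|F(a)\|_{\dB^{d/2}}\le C\|a\|_{\dB^{d/2}}$. The same holds in $B^{d/2}$.
\item[(iii)] If $Y$ is $B^{d/2}$ or $H^N$ with $N>0$, then $\|fg\|_Y\le C(\|f\|_{L^\infty}\|g\|_Y+\|g\|_{L^\infty}\|f\|_Y)$.
\end{itemize}
\end{lem}

For Lemma \ref{l:local}(ii) we need a variant that asks only for boundedness of the low frequencies of $a$ and square integrability of their gradient.

\begin{lem}\label{l:M}
Let $\cM$ be the space with norm $\|f\|_{\cM}=\|f\|_{L^\infty}+\|\nabla f\|_{B^{s_c}}$. Then
\[
\|fg\|_{B^{d/2}}\le C\|f\|_{\cM}\|g\|_{B^{d/2}},\qquad\|fg\|_{\cM}\le C\|f\|_{\cM}\|g\|_{\cM}.
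\]
If $F$ is smooth near $0$, $F(0)=0$ and $\|a\|_{\cM}$ is small, then $\|F(a)\|_{\cM}\le C\|a\|_{\cM}$.
\end{lem}

\begin{proof}
Let $S_j=\Id-\sum_{i\ge j}\dot\Delta_i$. We have $\|f-S_0f\|_{B^{d/2}}\le C\|f\|_{\cM}$. All derivatives of $S_0f$ are bounded in $L^\infty$ by $C\|f\|_{\cM}$, and those of positive order obey the same bound in $L^2$. The product estimates follow, because $B^{d/2}$ is an algebra contained in $\cM$ on which smooth functions with bounded derivatives act by multiplication.

The chain rule gives $\|F(S_0a)\|_{\cM}\le C\|a\|_{\cM}$. For the remainder we use Meyer's linearization
\[
F(a)-F(S_0a)=\sum_{j\ge0}f_j,\qquad f_j=\dot\Delta_ja\int_0^1F'(S_ja+\theta\dot\Delta_ja)\,d\theta .
\]
By Bernstein's inequality, $\|\partial^\alpha f_j\|_{L^2}\le C_\alpha2^{j|\alpha|}\|\dot\Delta_ja\|_{L^2}$. Interpolation between $L^2$ and $H^d$ gives $\|f_j\|_{B^{d/2}}\le C2^{jd/2}\|\dot\Delta_ja\|_{L^2}$, and it remains to sum over $j\ge0$.
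\end{proof}

\end{document}
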